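\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\eee}{\mathfrak{e}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bs}{\backslash}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}
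\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Multiplicities of standard modules]{Multiplicities of standard modules for $p$-adic unimodular symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study invariant linear forms on standard modules for a $p$-adic unimodular symmetric pair, for instance a Galois pair. We express their dimension exactly in terms of the multiplicities of the square-integrable inducing data and the zeros of the Plancherel measure, and we construct a basis of normalized intertwining periods. This answers a question of Matringe and Offen and proves, with matrix-valued normalizing factors, the $p$-adic case of a completeness conjecture of Lu and Matringe.
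\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field, $G$ the group of $F$-points of a connected reductive group, $\theta$ an involution of $G$ defined over $F$ and $H=G^\theta$. We assume that the pair $(G,H)$ is unimodular (\S\ref{ss sym}). Galois pairs, pairs of Prasad and Takloo-Bighash type and the group case all have this property. In this paper we reduce the determination of all $H$-invariant linear forms on a standard module of $G$ to the same problem for square-integrable representations of Levi subgroups.

By a standard module we mean a representation $I_P^G(\sigma,\nu)$, where $P=M\ltimes U$ is a parabolic subgroup, $\sigma$ is an irreducible unitary square-integrable representation of $M$ and $\nu$ lies in the closed positive chamber of $\aaa_M^*$. Every irreducible representation of $G$ is a quotient of such a module. Conjectures such as Prasad's \cite{Pra} predict exact multiplicities, so one wants the dimension of $\Hom_H(I_P^G(\sigma,\nu),\C)$ and not only a criterion for its non-vanishing.

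Let $X\simeq G/H$ be the symmetric space. Each $x\in X$ defines an involution $\theta_x$ of $G$. We write $X[M]$ for the set of $x$ with $\theta_x(M)=M$, and $M_x$ for the fixed points of $\theta_x$ in $M$. Building on \cite{LR} and \cite{BD}, Matringe and Offen \cite{MO} attached to $x\in X[M]$ and an $M_x$-invariant form on $\sigma$ a meromorphic family of $H$-invariant forms, the local intertwining period. For Galois pairs they deduced that a representation induced from a cuspidal representation is distinguished exactly when the latter is $M_x$-distinguished for some $x\in X[M]$. They asked whether this remains true for standard modules induced from discrete series.

The construction and the cuspidal criterion have since been extended to all symmetric pairs by Matringe, Offen and Yang \cite{MOY} and by Chen and Matringe \cite{CM}, who also give explicit denominators. Distinction for generic values of the induction parameter is studied by Chaudouard and Chen \cite{CC}. At a given parameter the intertwining periods produce one invariant form, but it is harder to count the forms: the periods may have poles there, and the leading terms of different periods may coincide. Lu and Matringe \cite[Conjecture 1]{LM} conjectured that, for unimodular pairs and square-integrable $\sigma$, suitably regularized or normalized intertwining periods span $\Hom_H(I_P^G(\sigma),\C)$. They examine the group case, unitary periods on $\GL_n$ (using \cite{FLO} and the multiplicity formula of Beuzart-Plessis \cite{BP}), inner forms of $\GL_n$, and several pairs of rank one.

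Our main result is Theorem \ref{thm main}. Let $C\subseteq\aaa_M^*$ be the open cone cut out by the positive roots $\alpha$ that are orthogonal to $\nu$ and for which Harish-Chandra's function $\mu_\alpha$ vanishes at $\sigma$. We prove that
\begin{equation}\label{eq intro}
\dim\Hom_H(I_P^G(\sigma,\nu),\C)=\sum_x\dim\Hom_{M_x}(\sigma,\C),
\end{equation}
where $x$ runs over the $M$-orbits in $X[M]$ for which the $(-1)$-eigenspace of $\theta_x$ in $\aaa_M^*$ contains $\nu$ and meets $C$. We also show that normalized intertwining periods of these orbits form a basis. In the group case \eqref{eq intro} is the Knapp--Stein dimension theorem of Harish-Chandra and Silberger \cite{Sil2}. As far as we know it is new for general Galois pairs, even when $\sigma$ is cuspidal. The question of Matringe and Offen is answered affirmatively in Corollary \ref{cor dist}.

Our normalizing factors are matrices, which mix the orbits that induce the same involution of $\aaa_M^*$. In this form Theorem \ref{thm main} proves the conjecture of Lu and Matringe over $p$-adic fields. In \cite{LM} the periods are regularized one orbit at a time. Remark \ref{rem sl2} shows that the statement fails if it is read in that strict way, so some mixing is necessary.

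The main analytic step is Proposition \ref{prop poles}, which bounds the poles of intertwining periods on the unitary axis by the zeros of the Plancherel measure. For open orbits it is akin to the regularity of normalized Eisenstein integrals (see \cite{vdB} for real groups and \cite{DHS} for $p$-adic spherical varieties), and we give a direct proof by positivity. The rest is commutative algebra. The idea of working over a ring of functions of the unramified twist, and of discarding orbits by central characters, is taken from \cite{BD}. We also use the divided difference operator of Bernstein--Gelfand--Gelfand and Demazure, and an argument of Springer \cite{Spr} on invariants of reflection groups.

We do not treat archimedean fields or non-unimodular pairs. When a standard module is reducible, we do not determine which forms descend to a given irreducible quotient.

After the preliminaries of Section \ref{s prel}, the theorem is stated in Section \ref{s statement}. Section \ref{s module} introduces the module of coinvariants of the induced family and Section \ref{s poles} bounds the poles. The proof is completed in Section \ref{s proof}. Section \ref{s appl} contains applications, including an explicit formula for symplectic groups.

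\section{Notation and preliminaries}\label{s prel}

\subsection{Parabolic subgroups and roots}
Fix a $\theta$-stable maximal split torus $T$ \cite[Lemma 2.4]{HW} and a Euclidean structure on $X^*(T)\otimes\R$ invariant under the Weyl group and $\theta$. It induces a Euclidean structure on $\aaa_L^*=X^*(L)\otimes\R$ for every Levi subgroup $L$. Let $A_L$ be the split component of $L$.

We fix a Levi subgroup $M$ and write $\aaa=\aaa_M^*$. For $\lambda\in\aaa_\C$ let $m\mapsto m^\lambda$ be the associated unramified character of $M$, so that $m^{s\chi}=|\chi(m)|^s$ for $\chi\in X^*(M)$. Let $\cP(M)$ be the set of parabolic subgroups with Levi part $M$, $\Sigma\subseteq\aaa$ the set of indivisible roots of $A_M$, and $\Sigma_P$ the set of those that are positive for $P\in\cP(M)$. We view a root as a linear form on $\aaa_\C$ by $\alpha(\lambda)=\langle\alpha,\lambda\rangle$. For $\xi\in\aaa$ let $P(\xi)\supseteq M$ be the parabolic subgroup whose roots are the $\alpha$ with $\alpha(\xi)\ge0$. For $\alpha\in\Sigma$ let $M_\alpha\supseteq M$ be the Levi subgroup whose roots are the multiples of $\alpha$.

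\subsection{Symmetric spaces}\label{ss sym}
Let $g\cdot x=gx\theta(g)^{-1}$ and $X=G\cdot e$. For $x\in X$ put $\theta_x(g)=x\theta(g)x^{-1}$, choose $\eta_x\in G$ with $\eta_x\cdot e=x$, and write $S_x$ for the stabilizer of $x$ in a subgroup $S$. For a Levi subgroup $L$ let $X[L]=\{x\in X:\theta_x(L)=L\}$. The pair is \emph{unimodular} if
\[
\delta_{Q_x}=\delta_Q^{1/2}\quad\text{on }L_x
\]
for every parabolic subgroup $Q=L\ltimes V$ and every $x\in X[L]$. We assume this throughout. For the examples in the introduction see \cite[Corollary 6.9]{Off} and \cite[\S1]{LM}. If $y\in X[L]$ then $(L,\theta_y)$ is again unimodular, because $\delta_{P_x}=\delta_{(P\cap L)_x}\delta_{Q_x}$ for $P\subseteq Q$ and $x\in L\cdot y$ stabilizing a Levi part of $P\cap L$. We identify the symmetric space of $(L,\theta_y)$ with $L\cdot y$.

A parabolic subgroup has finitely many orbits in $X$ \cite[Proposition 6.15]{HW}. Let $\cX$ be a set of representatives for the $M$-orbits in $X[M]$. For $P\in\cP(M)$ the orbits $P\cdot x$, $x\in\cX$, are distinct \cite[Lemma 3.2]{Off}, and they are called admissible. The \emph{type} of $x\in\cX$ is the orthogonal involution $w$ of $\aaa$ induced by $\theta_x$. Let $\cX_w$ be the set of $x\in\cX$ of type $w$ and put
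\[
\bbb_w=\{\xi\in\aaa:w\xi=-\xi\}.
\]
With respect to $w$, a root $\alpha$ is \emph{real} if $w\alpha=-\alpha$, \emph{imaginary} if $w\alpha=\alpha$ and \emph{complex} otherwise.

For $Q=L\ltimes V$ let $X_Q$ be the set of $y\in X$ such that $\theta_y(Q)$ is opposite to $Q$. It is a union of open $Q$-orbits \cite[Proposition 13.4]{HW}. Since the Levi subgroups of $Q$ are conjugate, each of these orbits contains exactly one $L$-orbit of points $y$ with $Q\cap\theta_y(Q)=L$. If $M\subseteq L$ then every $y\in X[M]\cap X_Q$ is such a point.

\subsection{Induced representations and the Plancherel measure}
Throughout, $\sigma$ is an irreducible unitary representation of $M$ that is square-integrable modulo the center. Using a good maximal compact subgroup, we realize the normalized induced representations $I_P^G(\sigma,\lambda)$, $\lambda\in\aaa_\C$, on the space of $I_P^G(\sigma)$. We write $\varphi_\lambda$ for the function on $G$ that corresponds to a vector $\varphi$. Let $M(P'|P,\lambda)$ be the standard intertwining operator, $\mu_\alpha(\lambda)=\mu_\alpha(\sigma,\lambda)$ Harish-Chandra's function for $M_\alpha$, and $\mu=\prod_{\alpha\in\Sigma_P}\mu_\alpha$. Set
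\[
\Sigma_\sigma=\{\alpha\in\Sigma:\mu_\alpha(0)=0\}.
\]
We use the following results of Harish-Chandra (\cite[\S5.4]{Sil}, \cite[IV, V]{Wal}).
\begin{itemize}
\item[(H1)] The function $\mu_\alpha$ depends only on $\alpha(\lambda)$, and it is holomorphic and non-negative on $i\aaa$. If $\alpha\in\Sigma_\sigma$ its zero at the origin has order two.
\item[(H2)] Let $P,P'\in\cP(M)$ be adjacent along $\alpha\in\Sigma_P$. Put $R(P'|P,\lambda)=\alpha(\lambda)M(P'|P,\lambda)$ if $\alpha\in\Sigma_\sigma$, and $R(P'|P,\lambda)=M(P'|P,\lambda)$ otherwise. This operator is induced from $M_\alpha$, and it is holomorphic and invertible at $\lambda=0$.
\item[(H3)] If $\alpha\in\Sigma_\sigma$ then $I_{P\cap M_\alpha}^{M_\alpha}(\sigma)$ is irreducible, and there is $n\in N_{M_\alpha}(M)$ with $n\sigma\simeq\sigma$ that acts on $\aaa$ as the reflection $s_\alpha$.
\item[(H4)] $I_P^G(\sigma,\lambda)$ is irreducible for generic $\lambda$.
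\end{itemize}
For arbitrary $P,P'$ we define $R(P'|P)$ as the product of the operators in (H2) along a minimal gallery. Let $W$ be the group generated by the $s_\alpha$, $\alpha\in\Sigma_\sigma$. By (H3) it preserves $\Sigma_\sigma$. Hence it is a finite reflection group whose reflections are exactly these $s_\alpha$.

\subsection{Schwartz functions}
Let $\cC(G)$ be Harish-Chandra's Schwartz algebra. We need four facts.
\begin{itemize}
\item[(S1)] For $\tau\in C_c^\infty(i\aaa)$ of small support and $v,v'\in I_P^G(\sigma)$, the wave packet $g\mapsto\int\tau(\lambda)\mu(\lambda)(I_P^G(g,\sigma,\lambda)v,v')\,d\lambda$ lies in $\cC(G)$ \cite[Proposition VI.3.1]{Wal}.
\item[(S2)] For a compact open subgroup $K'$, the algebra of bi-$K'$-invariant functions in $\cC(G)$ is stable under holomorphic functional calculus in its reduced $C^*$-completion \cite{Vig}.
\item[(S3)] Every function in $\cC(G)$ is integrable over $H$ \cite[\S1]{LM}.
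\item[(S4)] Let $x\in X[M]$ and suppose that $(A_M)_x$ acts trivially in $\sigma$. Then the Hermitian form $\beta_x(v,v')=\int_{(A_M)_x\bs M_x}(\sigma(m)v,v')\,dm$ converges, and it is non-degenerate on the space of coinvariants $\sigma_{M_x}$.
\end{itemize}
We recall the reason for (S3). If $a$ lies in a split torus of $H$, the parabolic subgroup $Q$ contracted by $a$ and its Levi part are $\theta$-stable, so $\delta_Q^{1/2}(a)=\delta_{Q\cap H}(a)$. The left side bounds $\Xi^G(a)$ up to a power of $\log\|a\|$. The inverse of the right side bounds the volume of the double coset of $a$ in the Cartan decomposition of $H$. Fact (S4) is Zhang's theorem \cite[Theorem 1.4]{Zha}, whose hypothesis is (S3) for $(M,\theta_x)$.

\subsection{Intertwining periods}\label{ss periods}
The spaces $\sigma_{M_x}$ are finite dimensional \cite{Del}. For a type $w$ put
\[
\cV_w=\bigoplus_{x\in\cX_w}\Hom_{M_x}(\sigma,\C),\qquad\text{so that}\qquad\cV_w^*=\bigoplus_{x\in\cX_w}\sigma_{M_x}.
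\]
Square brackets denote the image of a vector in a space of coinvariants. For $x\in\cX_w$, $P\in\cP(M)$ and $\lambda\in\bbb_{w,\C}$ the intertwining period is
\[
J_P(\varphi;x,\lambda)=\int_{P_x\bs G_x}[\varphi_\lambda(g\eta_x)]\,dg\in\sigma_{M_x}.
\]
The following is \cite[Theorem 1]{MO} for Galois pairs, and is proved in \cite[\S5]{MOY} for unimodular pairs. The integral converges absolutely if $\Re\alpha(\lambda)$ is large for all $\alpha\in\Sigma_P$ with $w\alpha\notin\Sigma_P$. It continues to a meromorphic family of $H$-invariant maps on $\bbb_{w,\C}$. If $P'$ is adjacent to $P$ along a complex root $\alpha\in\Sigma_P$ with $w\alpha\notin\Sigma_P$, then
\begin{equation}\label{eq fe}
J_P(\varphi;x,\lambda)=J_{P'}(M(P'|P,\lambda)\varphi;x,\lambda).
\end{equation}
(The references use standard parabolic subgroups. Conjugating by a representative of the elementary symmetry gives \eqref{eq fe}.) In identities between periods we suppress positive constants, depending on $x$, that come from choices of measures. They only rescale the summands of $\cV_w$. Finally we set
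\[
J_{P,w}(\varphi;\lambda)=(J_P(\varphi;x,\lambda))_{x\in\cX_w}\in\cV_w^*.
\]

\section{Multiplicities of standard modules-statement of the main result}\label{s statement}

\subsection{The main result}
Fix $P\in\cP(M)$ and $\nu\in\aaa$ such that $\alpha(\nu)\ge0$ for all $\alpha\in\Sigma_P$. Let
\[
\Sigma_{\sigma,\nu}^+=\{\alpha\in\Sigma_\sigma\cap\Sigma_P:\alpha(\nu)=0\},\qquad C=\{\xi\in\aaa:\alpha(\xi)>0\text{ for all }\alpha\in\Sigma_{\sigma,\nu}^+\}.
\]
In particular $C=\aaa$ when $\Sigma_{\sigma,\nu}^+$ is empty. Define two finite sets of types by
\[
\cI=\{w:\nu\in\bbb_w,\ \cV_w\ne0\},\qquad\cR=\{w\in\cI:\bbb_w\cap C\ne\emptyset\}.
\]

\begin{theorem}\label{thm main}
Let $(G,H)$ be a unimodular symmetric pair over a $p$-adic field, and let $\sigma$, $P$ and $\nu$ be as above.
\begin{enumerate}
\item We have
\[
\dim\Hom_H(I_P^G(\sigma,\nu),\C)=\sum_{w\in\cR}\dim\cV_w.
\]
\item For each $w\in\cR$ there are germs at $\nu$ of meromorphic functions $\ell_{w,i}:\bbb_{w,\C}\to\cV_w$, $1\le i\le\dim\cV_w$, whose values at a generic point form a basis of $\cV_w$, with the following properties. The normalized periods
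\[
\varphi\mapsto\langle\ell_{w,i}(\lambda),J_{P,w}(\varphi;\lambda)\rangle
\]
are holomorphic at $\lambda=\nu$, and their values there form a basis of $\Hom_H(I_P^G(\sigma,\nu),\C)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem stable}
If $w\in\cI$ preserves $\Sigma_\sigma$, then $w\in\cR$ if and only if $w\Sigma_{\sigma,\nu}^+=-\Sigma_{\sigma,\nu}^+$. Indeed, both conditions say that $-w$ fixes the chamber $C$. We do not assume that $w$ preserves $\Sigma_\sigma$, since no general relation between $\sigma\circ\theta_x$ and $\sigma^\vee$ is available to us. Section \ref{ss roots} supplies a substitute.
\end{remark}

\subsection{The strategy}
We form the $H$-coinvariants $\cM$ of the family $I_P^G(\sigma,\lambda)$ over the ring $\cO$ of holomorphic germs at $\nu$. The multiplicity is the minimal number of generators of this $\cO$-module. Only admissible orbits contribute to $\cM$, and the intertwining periods embed it in a sum of vector spaces over the function fields of the $\bbb_w$. This reduces the theorem to $\nu=0$. In that case $W$ acts on $\cM$, and $\cM$ is obtained from its $W$-invariants by extension of scalars. Divided differences give enough invariants to generate, provided that the poles of the periods are no worse than the square root of $\mu^{-1}$. We obtain this bound from the positivity of the integral over $H$.

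\section{The module of coinvariants}\label{s module}

\subsection{The set up}
Let $\cO$ be the ring of germs at $\nu$ of holomorphic functions on $\aaa_\C$, with maximal ideal $\mmm$. Let $\Pi_P=I_P^G(\sigma)\otimes\cO$, with $G$ acting by $I_P^G(g,\sigma,\lambda)$. Equivalently $\Pi_P=I_P^G(\sigma\otimes\cO)$, where $m\in M$ acts on $\cO$ by $m^\lambda$. Put $\cM_P=(\Pi_P)_H$. Then $\Hom_H(I_P^G(\sigma,\nu),\C)$ is the dual of $\cM_P/\mmm\cM_P$.

For $w\in\cI$ let $\cO_w$ be the quotient of $\cO$ consisting of germs on $\bbb_{w,\C}$, let $\cK_w$ be its field of fractions, and let $\cE_w=\cO_w\otimes\cV_w^*$. The periods define $\cO$-linear maps
\[
J_{P,w}:\cM_P\to\cK_w\cE_w=\cK_w\otimes\cV_w^*.
\]
For an open $P$-stable set $Y\subseteq X$ let $\Pi_P(Y)$ be the space of sections supported in $\{g:g\cdot e\in Y\}$, and let $\cM_P(Y)=\Pi_P(Y)_H$.

\subsection{The contribution of an orbit}
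The next lemma uses Casselman's criterion. For general linear groups and their inner forms, results of this kind are in \cite{Gur} and \cite[\S4]{MOY2}.

\begin{lemma}\label{lem orbit}
Let $Y'\subseteq Y$ be open $P$-stable subsets of $X$ that differ by one orbit. Then $(\Pi_P(Y)/\Pi_P(Y'))_H=0$ unless this orbit is $P\cdot x$ with $x\in\cX_w$ and $w\in\cI$. In that case $J_P(\cdot\,;x)$ identifies it with $\cO_w\otimes\sigma_{M_x}$.
\end{lemma}

\begin{proof}
By \cite[\S3 and Proposition 4.1]{Off} there are a point $x$ of the orbit and a parabolic subgroup $L\ltimes U_1\subseteq P=M\ltimes U$ such that
\[
L=M\cap\theta_x(M),\qquad M\cap U_1=M\cap\theta_x(U),
\]
and such that the coinvariants in question are $(r_{L,M}(\sigma)\otimes\cO)_{L_x}$. Here $r_{L,M}$ is the normalized Jacquet functor, and the modulus character of loc.\ cit.\ is trivial by unimodularity.

Suppose that $L\ne M$, and let $\kappa\in\aaa_L^*$ be the real part of an exponent of $r_{L,M}(\sigma)$. By Casselman's criterion $\kappa$ is a nonzero combination, with non-negative coefficients, of roots of $A_L$ in $M\cap U_1$. Hence $\theta_x\kappa$ is such a combination of roots in $U$. It follows that $\langle\nu,\kappa\rangle=0$, $\langle\nu,\theta_x\kappa\rangle\ge0$ and $\kappa+\theta_x\kappa\ne0$.

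We claim that $\theta_x(\nu+\kappa)\ne-(\nu+\kappa)$. Otherwise, pairing with $\nu$ gives
\[
\langle\nu,\nu\rangle=-\langle\nu,\theta_x\nu\rangle-\langle\nu,\theta_x\kappa\rangle\le-\langle\nu,\theta_x\nu\rangle.
\]
As $\theta_x$ is an isometry, this forces $\theta_x\nu=-\nu$ and then $\theta_x\kappa=-\kappa$, a contradiction. We can therefore choose $a\in(A_L)_x$ with $a^{\nu+\kappa}\ne1$ for each of the finitely many $\kappa$. Let $q$ be the minimal polynomial of $a$ on $r_{L,M}(\sigma)$. The germ $q(a^{-\lambda})$ kills the coinvariants and is a unit of $\cO$. So the coinvariants vanish.

Suppose now that $L=M$. We may take $x\in\cX_w$ for some $w$, and then the identification with $(\sigma\otimes\cO)_{M_x}$ is given by the period integral. An element $a\in(A_M)_x$ acts by the scalar $\omega_\sigma(a)a^\lambda$, where $\omega_\sigma$ is the central character. Thus the coinvariants vanish unless $w\nu=-\nu$ and $\omega_\sigma$ is trivial on $(A_M)_x$. In the remaining case the germs $a^\lambda-1$ generate the ideal of $\bbb_{w,\C}$. Since $M_x$ acts trivially on $\cO_w$, we obtain $\cO_w\otimes\sigma_{M_x}$.
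\end{proof}

\begin{proposition}\label{prop filt}
\begin{enumerate}
\item The map $(J_{P,w})_{w\in\cI}:\cM_P\to\bigoplus_{w\in\cI}\cK_w\cE_w$ is injective. If its image is contained in $\bigoplus_w\cE_w$, then it equals $\bigoplus_w\cE_w$.
\item For $Y$ open and $P$-stable, the map $\cM_P(Y)\to\cM_P$ is injective. Its cokernel has a finite filtration with quotients $\cO_w\otimes\sigma_{M_x}$, where $w\in\cI$ and $x\in\cX_w\setminus Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose open $P$-stable sets $\emptyset=Y_0\subset\dots\subset Y_r=X$, with $Y$ among them, such that each $Y_i\setminus Y_{i-1}$ is one orbit. By Lemma \ref{lem orbit} and right exactness of coinvariants, there are two possibilities for each $i$. Either $\cM_P(Y_{i-1})\to\cM_P(Y_i)$ is onto, or the orbit has a representative $x_i\in\cX_w$, $w\in\cI$, and
\[
\cM_P(Y_{i-1})\to\cM_P(Y_i)\xrightarrow{J_P(\cdot\,;x_i)}\cO_w\otimes\sigma_{M_{x_i}}\to0
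\]
is exact. By induction on $i$, the periods of the $x_k$ with $k\le i$ are jointly injective on $\cM_P(Y_i)$. They factor through $\cM_P$, so $\cM_P(Y_i)$ injects into $\cM_P$. This gives (2) and the injectivity in (1). If all periods are holomorphic, then any element of $\bigoplus_w\cE_w$ is reached by matching its components one at a time, from $i=r$ downward.
\end{proof}

The support of $f\in\cM_P$ is the germ of the zero set of its annihilator. By the proposition,
\begin{equation}\label{eq supp}
\supp f=\bigcup_{w\in\cI:\ J_{P,w}(f)\ne0}\bbb_{w,\C}.
\end{equation}
In particular, if $\dim\supp f\le\dim\bbb_w$, then $J_{P,w}(f)\ne0$ if and only if $\bbb_{w,\C}\subseteq\supp f$.

\subsection{Integration in stages}
Let $Q=L\ltimes V\supseteq P$ with $L\supseteq M$, and let $y\in X[L]$. Write $\Pi^L$ for the analogue of $\Pi_P$ on $L$, so that $\Pi_P=I_Q^G(\Pi^L)$. Put $\cM^{L,y}=(\Pi^L)_{L_y}$ and consider
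\[
\rho_y(\varphi)=\int_{Q_y\bs G_y}[\varphi(g\eta_y)]\,dg\in\cM^{L,y}.
\]
By unimodularity the integrand is a density.

\begin{lemma}\label{lem stages}
Suppose either that $\theta_y(Q)=Q$ and $\varphi\in\Pi_P$, or that $y\in X_Q$ and $\varphi\in\Pi_P(X_Q)$. Then the integral $\rho_y(\varphi)$ is a finite sum, and
\[
J_P(\varphi;x)=J_{P\cap L}(\rho_y(\varphi);x),\qquad x\in\cX\cap L\cdot y,
\]
where the right side is a period for $(L,\theta_y)$. Moreover, as $y\in X[L]$ runs over representatives of the $Q$-orbits in $X_Q$, the maps $\rho_y$ give an isomorphism $\cM_P(X_Q)\simeq\bigoplus_y\cM^{L,y}$.
\end{lemma}

\begin{proof}
In the first case $Q_y\bs G_y$ is compact, and in the second the integrand has compact support. So the integral is a finite sum by smoothness. In both cases $P_x\bs Q_x=(P\cap L)_x\bs L_x$. The identity therefore holds in the cone of convergence by Fubini's theorem, and in general by meromorphic continuation. Finally, $\Pi_P(X_Q)$ is the direct sum of the representations compactly induced from $\Pi^L$ along the inclusions $L_y\subseteq G_y$. The last assertion is Frobenius reciprocity.
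\end{proof}

\subsection{The action of $W$}\label{ss action}
From here until \S\ref{ss completion} we assume that $\nu=0$, so that the results apply to every $P\in\cP(M)$. By (H2) the operators $R(P'|P)$ are isomorphisms $\Pi_P\simeq\Pi_{P'}$. Let $\cA=\cO^W$, with maximal ideal $\mmm_\cA$, and let
\[
D=\prod_{\alpha\in\Sigma_\sigma\cap\Sigma_P}\alpha.
\]
By Chevalley's theorem $\cO$ is a free $\cA$-module of finite rank. The $W$-anti-invariant germs are the elements of $D\cA$.

\begin{lemma}\label{lem action}
The group $W$ acts on $\Pi_P$ by semilinear automorphisms that commute with $G$ and are trivial modulo $\mmm$. Any $u$-semilinear $G$-automorphism of $\Pi_P$ differs from the action of $u\in W$ by a unit of $\cO$. If $\cN=\cM_P^W$, then $\cM_P=\cO\otimes_\cA\cN$.
\end{lemma}

\begin{proof}
For each compact open subgroup $K'$, the module $\Pi_P^{K'}$ is free of finite rank over $\cO$. By (H4) the Hecke algebra spans its endomorphisms over the fraction field of $\cO$. Hence the $\cO$-linear $G$-endomorphisms of $\Pi_P$ are scalars. This will give the second assertion.

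Let $\alpha\in\Sigma_\sigma$ and choose $P'\in\cP(M)$ for which $\alpha$ is simple. Left translation by the element $n$ of (H3), followed by an isomorphism $n\sigma\simeq\sigma$ and by $R(P'|s_\alpha P')$, is an $s_\alpha$-semilinear $G$-automorphism of $\Pi_{P'}$. It is induced from $M_\alpha$, so it is scalar modulo $\mmm$ by (H3). We rescale it and transport it to $\Pi_P$ by $R(P'|P)$. Taking products, we get for each $u\in W$ a $u$-semilinear automorphism that is trivial modulo $\mmm$. These automorphisms compose up to a $2$-cocycle with values in $1+\mmm$. That group is uniquely divisible, so the cocycle is a coboundary and we obtain an action.

Averaging a basis of $\Pi_P^{K'}$ over $W$ does not change it modulo $\mmm$, so it gives an invariant basis. Thus $\Pi_P=\cO\otimes_\cA\Pi_P^W$. Now take $H$-coinvariants.
\end{proof}

The divided difference $b\mapsto D^{-1}\sum_{u\in W}\sgn(u)\,ub$ maps $\cO$ to $\cA$. By the lemma it extends to an $\cA$-linear map $\partial:\cM_P\to\cN$ such that
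\begin{equation}\label{eq partial}
D\,\partial f=\sum_{u\in W}\sgn(u)\,uf\quad(f\in\cM_P),\qquad\partial(Df)=|W|f\quad(f\in\cN).
\end{equation}

\section{Singularities of intertwining periods on the unitary axis}\label{s poles}

\subsection{Open orbits}

\begin{lemma}\label{lem pos}
If $f\in\cC(G)$ is positive definite, then $\int_Hf(h)\,dh\ge0$.
\end{lemma}

\begin{proof}
Let $f$ be bi-invariant under $K'$, and let $e_{K'}$ be the corresponding idempotent. Convolution by $f$ is a bounded positive operator on $L^2(G)$. By (S2), for each $\epsilon>0$ we can write $f+\epsilon e_{K'}=b^**b$ with $b\in\cC(G)$. The function $|b|^**|b|$ lies in $\cC(G)$, so (S3) justifies the unfolding
\[
\int_H(b^**b)(h)\,dh=\int_{G/H}\Big|\int_Hb(gh)\,dh\Big|^2dg\ge0.
\]
Now let $\epsilon$ tend to zero.
\end{proof}

\begin{proposition}\label{prop open}
If all roots are real for $w\in\cI$, then $D\,J_{P,w}(\cM_P)\subseteq\cE_w$.
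\end{proposition}

\begin{proof}
Write $\bbb=\bbb_w$ and $J=J_{P,w}$. For $x\in\cX_w$ the group $\theta_x(P)$ is opposite to $P$. So $P_x=M_x$, and the orbit $P\cdot x$ is open. Let $Y$ be the union of these orbits. All types agree on $\aaa_G^*$, and $\bbb$ contains its orthogonal complement. Hence $\bbb_{w'}\subsetneq\bbb$ for every other type $w'$. By Proposition \ref{prop filt}(2) there is a product $p$ of real linear forms, none of which vanishes identically on $\bbb$, such that $p\cM_P\subseteq\cM_P(Y)$.

Fix $\varphi\in\Pi_P$ and write
\begin{equation}\label{eq cobound}
p\varphi=\psi+\sum_k(h_k-1)\varphi_k,\qquad\psi\in\Pi_P(Y),\ h_k\in H,\ \varphi_k\in\Pi_P.
\end{equation}
Then $pJ(\varphi)=J(\psi)\in\cE_w$. Let $\Omega$ be a small neighborhood of $0$ in $i\aaa$ on which all these germs are defined. For $\tau\in C_c^\infty(\Omega)$ put
\[
T_\varphi(\tau)=\int_H\int_{i\aaa}\tau(\lambda)\mu(\lambda)\big(I_P^G(h,\sigma,\lambda)\varphi(\lambda),\varphi(\lambda)\big)\,d\lambda\,dh.
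\]
This is defined by (S1) and (S3). When $\tau\ge0$ the inner integral is a positive definite function on $G$, so $T_\varphi(\tau)\ge0$ by Lemma \ref{lem pos}.

We first compute $T_\psi$ for any $\psi\in\Pi_P(Y)$. On sections supported over $Y$, the invariant inner product is a sum over $x\in\cX_w$ of integrals over $M_x\bs G_x$. Also $\delta_P$ is trivial on $M_x$. Unfolding, $T_\psi(\tau)$ is the sum over $x$ of
\[
\int_{(M_x\bs G_x)^2}\int_{M_x}\int_{i\aaa}\tau(\lambda)\mu(\lambda)\,m^\lambda\big(\sigma(m)\psi_\lambda(g'\eta_x),\psi_\lambda(g\eta_x)\big)\,d\lambda\,dm\,dg'\,dg.
\]
The integrals over $g$ and $g'$ are finite sums. The integral over $\lambda$ lies in $\cC(M)$ as a function of $m$, so it is integrable over $M_x$. This justifies the unfolding.

The group $Z=(A_M)_x$ depends only on $w$, and it acts trivially in $\sigma$ because $\cV_w\ne0$. Since $\Omega$ is small, Poisson summation gives a constant $c>0$ such that
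\[
\int_Z\int_{i\aaa}\Phi(\lambda)(zm)^\lambda\,d\lambda\,dz=c\int_{i\bbb}\Phi(\lambda)\,d\lambda,\qquad\Phi\in C_c^\infty(\Omega),\ m\in M_x.
\]
Integrating over $Z$ first and then over $Z\bs M_x$, we obtain
\begin{equation}\label{eq T}
T_\psi(\tau)=\int_{i\bbb}\tau(\lambda)\mu(\lambda)\,\beta\big(J(\psi;\lambda),J(\psi;\lambda)\big)\,d\lambda,
\end{equation}
where the Hermitian form $\beta$ on $\cV_w^*$ is a direct sum of positive multiples of the forms $\beta_x$. Every vector of $\cV_w^*$ is of the form $J(\psi)$ with $\psi\in\Pi_P(Y)$, and $\mu$ does not vanish identically on $i\bbb$. So the positivity of $T_\psi$ shows that $\beta\ge0$. By (S4), $\beta$ is positive definite.

We return to $\varphi$. If $\tau$ is supported away from the zeros of $p$, then \eqref{eq cobound} and the two-sided invariance of the Haar measure of $H$ give $T_\varphi(\tau)=T_\psi(\tau/|p|^2)$. Thus \eqref{eq T} holds for $\varphi$ and such $\tau$. Fix $\tau_0\ge0$ equal to $1$ near $0$. By positivity, $T_\varphi(\tau)\le T_\varphi(\tau_0)$ whenever $\tau\le\tau_0$. Letting $\tau$ increase to $\tau_0$ on the set where $p\ne0$, we find that
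\[
\int_{i\bbb}\tau_0(\lambda)\mu(\lambda)\,\beta\big(J(\varphi;\lambda),J(\varphi;\lambda)\big)\,d\lambda\le T_\varphi(\tau_0)<\infty.
\]
By (H1), $\mu$ is comparable to $|D|^2$ near $0$. So $DJ(\varphi)$ is square-integrable near $0$ in $i\bbb$. Its poles lie on the hyperplanes defined by the factors of $p$, and each of these meets $i\bbb$ in a real hyperplane. A pole along one of them would contradict square-integrability near a generic point of that real hyperplane. Hence $DJ(\varphi)$ is holomorphic.
\end{proof}

\subsection{Arbitrary admissible orbits}\label{ss general}
Fix $w\in\cI$, and for $\xi\in\aaa$ write $\xi=\xi^++\xi^-$ with $w\xi^\pm=\pm\xi^\pm$. We say that $\xi$ is in \emph{general position} if the following conditions hold.
\begin{itemize}
\item No root vanishes at $\xi$.
\item Only real roots vanish at $\xi^+$, and only imaginary roots vanish at $\xi^-$.
\item The ratios $\alpha(\xi^+)/\alpha(\xi^-)$ are distinct for non-proportional complex roots.
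\end{itemize}
These conditions define a dense open set. Fix such a $\xi$ and put $P_t=P(\xi^++t\xi^-)$ for $t>0$. Write $P_{\min}$ and $P_{\max}$ for $P_t$ with $t$ small and with $t$ large. They correspond to the minimal vertices of \cite{MO} and the maximal vertices of \cite{MOY}.

As $t$ decreases, the point $\xi^++t\xi^-$ crosses one wall at a time. A root that passes from positive to negative satisfies $\alpha(\xi^-)>0>\alpha(\xi^+)$. It is therefore complex, and $(w\alpha)(\xi^++t\xi^-)<0$. So \eqref{eq fe} applies at each crossing. For $t>t'$ off the walls we get
\begin{equation}\label{eq path}
J_{P_t,w}=\Big(\prod_{\alpha\in\Sigma_\sigma\cap\Sigma_{P_t}\setminus\Sigma_{P_{t'}}}\alpha\Big)^{-1}J_{P_{t'},w}\circ R(P_{t'}|P_t).
\end{equation}
None of the roots in this product vanishes identically on $\bbb_w$.

\begin{proposition}\label{prop poles}
Let $w\in\cI$, let $\xi$ be in general position and let $P=P(\xi)$.
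\begin{enumerate}
\item If $D_\xi$ is the product of the roots $\alpha\in\Sigma_\sigma$ with $\alpha(\xi)>0\ge\alpha(\xi^+)$, then $D_\xi J_{P,w}(\cM_P)\subseteq\cE_w$.
\item The kernel of $J_{P,w}$ is stable under $s_\alpha$ for every real root $\alpha\in\Sigma_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq path} and Lemma \ref{lem action} we may assume that $P=P_{\min}$. Then $D_\xi$ is the product of the positive real roots in $\Sigma_\sigma$. The parabolic subgroup $Q=P(\xi^+)=L\ltimes V$ contains $P$, and the roots of $L$ are the real roots. Both $Q$ and $L$ are $\theta_x$-stable for every $x\in\cX_w$. Let $y$ run over representatives of the $L$-orbits that meet $\cX_w$. By Lemma \ref{lem stages}, $J_{P,w}$ is the composite of $(\rho_y)_y:\cM_P\to\bigoplus_y\cM^{L,y}$ with the periods of type $w$ of the pairs $(L,\theta_y)$. So (1) follows from Proposition \ref{prop open} for these pairs.

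Every type for $(L,\theta_y)$ has its $(-1)$-eigenspace inside $\bbb_w$. By \eqref{eq supp}, the kernel of the period of type $w$ on $\cM^{L,y}$ consists of the elements whose support has dimension less than $\dim\bbb_w$. This kernel is stable under the action of $s_\alpha$ that comes from $\Pi^L$. The induced automorphism of $I_Q^G(\Pi^L)$ commutes with $\rho_y$, and by Lemma \ref{lem action} it agrees with the action of $s_\alpha$ up to a unit. This proves (2).
\end{proof}

\subsection{Elements supported on one subspace}
Keep $P=P(\xi)$ and define
\[
j_w=J_{P_{\max},w}\circ R(P|P_{\max})^{-1}:\cM_P\to\cK_w\cE_w.
\]
By \eqref{eq path}, $j_w$ is a multiple of $J_{P,w}$ by an element of $\cK_w^\times$. Proposition \ref{prop poles}, applied to $\xi^++t\xi^-$ with $t$ large, gives
\begin{equation}\label{eq jpoles}
D_w\,j_w(\cM_P)\subseteq\cE_w,\qquad\text{where}\quad D_w=\prod_{\alpha\in\Sigma_\sigma:\ \alpha(\xi^-)>0\ge\alpha(\xi^+)}\alpha.
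\end{equation}
Note that $D_w$ divides $D$.

\begin{lemma}\label{lem G}
Suppose that no root of $\Sigma_\sigma$ is imaginary for $w$. Then there is an $\cO$-submodule $\cG_w\subseteq\cM_P$ that $j_w$ maps isomorphically onto $\cE_w$.
\end{lemma}

\begin{proof}
Let $Q=P(\xi^-)=L\ltimes V$. It contains $P_{\max}$, and $\cX_w\subseteq X_Q$. The roots of $L$ are the imaginary roots, so none of them lies in $\Sigma_\sigma$. By Proposition \ref{prop poles}, for every $y\in X[L]\cap X_Q$ all the periods of $(L,\theta_y)$ are holomorphic at $0$. Proposition \ref{prop filt}(1) and Lemma \ref{lem stages} then show that the periods give an isomorphism
\[
\cM_{P_{\max}}(X_Q)\simeq\bigoplus_{w'\in\cI}\ \bigoplus_{x\in\cX_{w'}\cap X_Q}\cO_{w'}\otimes\sigma_{M_x}.
\]
The left side is a submodule of $\cM_{P_{\max}}$ by Proposition \ref{prop filt}(2). Take the preimage of the summand $\cE_w$ and transport it by $R(P|P_{\max})$.
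\end{proof}

\section{Multiplicities of standard modules-proof of the main result}\label{s proof}

\subsection{The position of $\Sigma_\sigma$ relative to a type}\label{ss roots}

\begin{lemma}\label{lem plane}
Let $w\in\cI$ and let $\alpha\in\Sigma_\sigma$ be complex. Then the plane $\eee=\R\alpha+\R w\alpha$ contains a root of $\Sigma_\sigma$ other than $\pm\alpha$.
\end{lemma}

\begin{proof}
Choose $x\in\cX_w$ with $\sigma_{M_x}\ne0$. The Levi subgroup $L\supseteq M$ whose roots are those in $\eee$ is $\theta_x$-stable. We may replace $(G,\theta)$ by $(L,\theta_x)$, and we suppose for contradiction that $\Sigma_\sigma=\{\pm\alpha\}$.

Since $\alpha$ is complex, there is $\xi$ in general position with $\alpha(\xi^+)>0$ and $\alpha(\xi^-)>0$. Let $P=P(\xi)$. Then $D_w=1$ in \eqref{eq jpoles}, so $j_w$ maps $\cM_P$ into $\cE_w$. By Lemma \ref{lem G}, $\cE_w$ is a direct summand of $\cM_P=\cO\otimes_\cA\cN$. Hence $\cE_w/\mmm_\cA\cE_w$ is a nonzero direct summand of a free module over the local ring $\cO/\mmm_\cA\cO\simeq\C[\alpha]/(\alpha^2)$, and so it is free.

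On the other hand, $\mmm_\cA$ contains every linear form that vanishes at the vector $\alpha$. As $\alpha\notin\bbb_w$, these forms generate the maximal ideal of $\cO_w$. So $\mmm$ kills $\cE_w/\mmm_\cA\cE_w$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem eps}
Let $w\in\cI$.
\begin{enumerate}
\item There is a linear involution $\varepsilon$ of $\aaa$, not necessarily orthogonal, that normalizes $W$ and has fixed space $\bbb_w$.
\item Let $\xi$ be in general position and let $\alpha\in\Sigma_\sigma$ be complex. There is $\gamma\in\Sigma_\sigma$, proportional to $\alpha$ as a linear form on $\bbb_w$, such that $\gamma(\xi^+)>0$ and $\gamma(\xi^-)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\eee=\R\alpha+\R w\alpha$ an exceptional plane if $\alpha\in\Sigma_\sigma$ and $w\alpha\notin\Sigma_\sigma$. Such an $\alpha$ is complex, and $w$ acts on $\eee$ as a reflection. Let $W_\eee$ be generated by the reflections in the roots of $\Sigma_\sigma\cap\eee$. By Lemma \ref{lem plane}, $|W_\eee|\ge4$. The dihedral group generated on $\eee$ by $W_\eee$ and $w$ preserves the lattice $X^*(M)\cap\eee$, so its order is at most $12$. The subgroup $W_\eee$ is not normal in it, and so has index at least $3$. Therefore $|W_\eee|=4$, and $W_\eee$ together with $wW_\eee w$ generates a Weyl group of type $G_2$. In particular $\Sigma_\sigma\cap\eee=\{\pm\alpha,\pm\alpha'\}$ with $\alpha'\perp\alpha$, and both roots are complex.

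The group generated by $W$ and $wWw$ is a finite reflection group preserving $X^*(M)$, so it is a Weyl group. In a root system, a subsystem of type $G_2$ is an irreducible component. It follows that distinct exceptional planes are orthogonal, and that each root of $\Sigma_\sigma$ lies either in one of them or in the orthogonal complement $\aaa'$ of their sum. The set $\Sigma_\sigma\cap\aaa'$ is $w$-stable.

Let $\varepsilon=-w$ on $\aaa'$. On an exceptional plane $\eee$ the three lines $\R\alpha$, $\R\alpha'$ and $\bbb_w\cap\eee$ are distinct. There we let $\varepsilon$ be the linear involution that exchanges the first two lines and fixes the third pointwise. It conjugates $s_\alpha$ to $s_{\alpha'}$. This proves (1).

For (2), if $w\alpha\in\Sigma_\sigma$ then one of $\pm\alpha$, $\pm w\alpha$ has the required signs. Otherwise choose an orthonormal basis of $\eee$ consisting of eigenvectors of $w$. If $\alpha=(a,b)$ in this basis, then $\alpha'$ is proportional to $(-b,a)$, and $ab\ne0$. So one of $\pm\alpha$, $\pm\alpha'$ has the required signs. All four are proportional on $\bbb_w$.
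\end{proof}

For $w\in\cR$ let $\Gamma_w$ be the stabilizer of $\bbb_w$ in $W$, and let $\cA_w=\cO_w^{\Gamma_w}$. The proof of the next lemma follows Springer's treatment of regular elements \cite{Spr}.

\begin{lemma}\label{lem fold}
Let $w\in\cR$.
\begin{enumerate}
\item If $u\in W$ and $u\bbb_w$ meets $C$, then $u\in\Gamma_w$.
\item The group $\Gamma_w$ acts faithfully on $\bbb_w$ as a reflection group, and the restriction map $\cA\to\cA_w$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $C$ is a chamber of $W$, and $\varepsilon$ permutes the chambers. In (1), both $C$ and $u^{-1}C$ meet the fixed space of $\varepsilon$, so $\varepsilon$ fixes both chambers. As $W$ acts simply transitively on chambers, $\varepsilon$ commutes with $u$. Hence $u\in\Gamma_w$.

The action in (2) is faithful because $\bbb_w$ contains a $W$-regular point. Choose basic invariants $p_1,\dots,p_r$ of $W$ that are homogeneous and satisfy $p_i\circ\varepsilon=p_i$ for $i\le k$ and $p_i\circ\varepsilon=-p_i$ for $i>k$. They are local coordinates at a regular point of $\bbb_w$, so $k=\dim\bbb_w$. The $p_i$ with $i>k$ vanish on $\bbb_w$. Hence
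\[
(p_1,\dots,p_k):\bbb_{w,\C}/\Gamma_w\to\C^k
\]
is finite and surjective. If $\lambda$ and $u\lambda$ are regular points of $\bbb_{w,\C}$, then $\varepsilon u\varepsilon\lambda=u\lambda$. So $u$ commutes with $\varepsilon$ and lies in $\Gamma_w$. The map is therefore birational, and it is an isomorphism because $\C^k$ is normal. Thus the restrictions of $p_1,\dots,p_k$ freely generate the polynomial invariants of $\Gamma_w$, and $\cA_w$ is the ring of convergent power series in them. By the theorem of Shephard and Todd, $\Gamma_w$ is generated by reflections.
\end{proof}

\subsection{The tempered case}
We now prove Theorem \ref{thm main} for $\nu=0$. Choose $\xi$ in the chamber of $P$, in general position for every $w\in\cI$, and write $\cM=\cM_P$. Let $\cM_d$ be the submodule of elements whose support has dimension at most $d$, with $\cM_{-1}=0$. It is $W$-stable. Put $\cN_d=\cN\cap\cM_d$. If $w\in\cR$ then no root of $\Sigma_\sigma$ vanishes on $\bbb_w$, so Lemma \ref{lem G} applies and $D$ is nonzero in $\cK_w$.

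\subsubsection{A lattice attached to $w\in\cR$}
Let $d=\dim\bbb_w$ and $\Gamma=\Gamma_w$. By \eqref{eq supp}, the kernel of $j_w$ on $\cM_d$ consists of the elements whose support does not contain $\bbb_w$. So it is $\Gamma$-stable. The image $j_w(\cM_d)$ contains $j_w(\cG_w)=\cE_w$. Hence there is a unique semilinear action of $\Gamma$ on $\cK_w\cE_w$ for which $j_w|_{\cM_d}$ is equivariant. Write $\tr=\sum_{u\in\Gamma}u$.

Let $g\in\cG_w$. Then $\partial g$ is killed by every element of $\cA$ that vanishes on $\bbb_w$, so $\partial g\in\cN_d$. For $u\in W$ the support of $ug$ is contained in $u\bbb_{w,\C}$. Suppose that $w'\in\cR$, $\dim\bbb_{w'}\ge d$ and $j_{w'}(ug)\ne0$. Then $\bbb_{w'}=u\bbb_w$ by \eqref{eq supp}, and Lemma \ref{lem fold}(1) gives $u\in\Gamma$ and $w'=w$. By \eqref{eq partial} we conclude that
\begin{equation}\label{eq tri}
\begin{aligned}
j_w(\partial g)&=\tr\big(D^{-1}j_w(g)\big),\\
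j_{w'}(\partial g)&=0\qquad\text{for }w'\in\cR,\ w'\ne w,\ \dim\bbb_{w'}\ge d.
\end{aligned}
\end{equation}
Combining this with the bound \eqref{eq jpoles}, we obtain
\[
\tr(D^{-1}\cE_w)=j_w(\partial\cG_w)\subseteq j_w(\cN_d)\subseteq D^{-1}\cE_w\cap(\cK_w\cE_w)^\Gamma\subseteq\tr(D^{-1}\cE_w).
\]
So all these $\cA_w$-modules are equal. Call the common module $\Lambda_w$.

The map $|\Gamma|^{-1}\tr$ is a projection of $D^{-1}\cE_w$ onto $\Lambda_w$. By Lemma \ref{lem fold}(2), $D^{-1}\cE_w$ is free of finite rank over the local ring $\cA_w$. Hence $\Lambda_w$ is free. It spans $(\cK_w\cE_w)^\Gamma$ over $\cK_w^\Gamma$, and $\Gamma$ acts faithfully on $\cK_w$. By Galois descent, an $\cA_w$-basis $(y_{w,i})_i$ of $\Lambda_w$ is a $\cK_w$-basis of $\cK_w\cE_w$. In particular it has $\dim\cV_w$ elements. Choose $n_{w,i}\in\partial\cG_w$ with $j_w(n_{w,i})=y_{w,i}$.

\subsubsection{The elements $n_{w,i}$ generate $\cN$}
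We show by induction on $d$ that $\cN_d$ lies in their $\cA$-span. Let $f\in\cN_d$. For each $w\in\cR$ with $\dim\bbb_w=d$ we have $j_w(f)\in\Lambda_w$. By \eqref{eq tri} and the surjectivity of $\cA\to\cA_w$, we may subtract from $f$ an $\cA$-linear combination of the corresponding $n_{w,i}$ and assume that $j_w(f)=0$ for all such $w$.

Then no $d$-dimensional component of $\supp f$ has a point in $C$. The support of $f$ is $W$-stable, so each such component lies in a reflecting hyperplane, where $D$ vanishes. By \eqref{eq supp}, $Df\in\cM_{d-1}$. By \eqref{eq partial}, $f$ and $Df$ have the same annihilator in $\cA$. Since $\cO$ is finite over $\cA$, their supports have the same dimension. So $f\in\cN_{d-1}$, and the induction is complete.

It follows that the images of the $n_{w,i}$ span $\cM/\mmm\cM=\cN/\mmm_\cA\cN$.

\subsubsection{The normalized periods are holomorphic}
For $w\in\cR$ define $\cO$-linear maps $c_{w,i}:\cM\to\cK_w$ by
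\[
j_w(f)=\sum_ic_{w,i}(f)\,y_{w,i}.
\]
We claim that they take values in $\cO_w$. It suffices to treat $f\in\cN$.

Let $D_\Gamma$ be the product of the linear forms that define the reflecting hyperplanes of $\Gamma=\Gamma_w$ in $\bbb_w$. It is the Jacobian of the basic invariants up to a constant, so it generates the different of $\cO_w$ over $\cA_w$. Let $z=\sum_iz_iy_{w,i}$ lie in $D^{-1}\cE_w$. For every $b\in\cO_w$ we have $\sum_i\tr(bz_i)y_{w,i}=\tr(bz)\in\Lambda_w$, that is, $\tr(bz_i)\in\cA_w$. Hence $z_i\in D_\Gamma^{-1}\cO_w$. By \eqref{eq jpoles} we may take $z=(D_w/D)j_w(f)$, and we get
\[
c_{w,i}(f)\in\frac{D}{D_w}\,D_\Gamma^{-1}\cO_w.
\]
So $c_{w,i}(f)$ has at most simple poles, and they lie on reflecting hyperplanes $\mathfrak h$ of $\Gamma$. No point of such an $\mathfrak h$ is $W$-regular. Hence some $\alpha\in\Sigma_\sigma$ vanishes on $\mathfrak h$, and this $\alpha$ is not imaginary.

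If $\alpha$ is complex, the root $\gamma$ of Lemma \ref{lem eps}(2) divides $D/D_w$ and vanishes on $\mathfrak h$. So there is no pole along $\mathfrak h$.

If $\alpha$ is real, then $s_\alpha\in\Gamma$. By Proposition \ref{prop poles}(2), $s_\alpha$ acts semilinearly on $j_w(\cM)$. This action extends the one on $j_w(\cM_d)$, $d=\dim\bbb_w$, so it agrees with the action on $\cK_w\cE_w$. Thus $j_w(f)$ is $s_\alpha$-invariant, and so is $c_{w,i}(f)$. A function invariant under a reflection cannot have a pole of order exactly one along its hyperplane. This proves the claim.

\subsubsection{Conclusion}
The maps $f\mapsto c_{w,i}(f)(0)$ are linear forms on $\cM/\mmm\cM$. By \eqref{eq tri}, if $\dim\bbb_{w'}\ge\dim\bbb_w$ then $c_{w',i'}(n_{w,i})$ equals $1$ for $(w',i')=(w,i)$ and $0$ otherwise. So the matrix of these forms against the spanning set $(n_{w,i})$ is unitriangular. Therefore they form a basis of the dual of $\cM/\mmm\cM$, which is $\Hom_H(I_P^G(\sigma),\C)$.

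Since $j_w$ is a nonzero multiple of $J_{P,w}$, we can write $c_{w,i}=\langle\ell_{w,i},J_{P,w}(\cdot)\rangle$ for a $\cK_w$-basis $(\ell_{w,i})_i$ of $\cK_w\otimes\cV_w$. This proves both parts of Theorem \ref{thm main} when $\nu=0$.

\subsection{Completion of the proof of Theorem \ref{thm main}}\label{ss completion}
Let $\nu$ be arbitrary in the closed chamber of $P$, and let $\cO$ again denote germs at $\nu$. If $\cI$ is empty, then $\cM_P=0$ by Proposition \ref{prop filt} and there is nothing to prove. Otherwise let $Q=P(\nu)=L\ltimes V\supseteq P$. Every $x\in\cX$ with $\theta_x\nu=-\nu$ lies in $X_Q$. Proposition \ref{prop filt}(2) and Lemma \ref{lem stages} therefore give
\[
\cM_P=\cM_P(X_Q)\simeq\bigoplus_y\cM^{L,y},
\]
compatibly with the periods. Here $y\in X[L]$ runs over representatives of the $Q$-orbits in $X_Q$.

Fix $x_0\in\cX$ with $\theta_{x_0}\nu=-\nu$. For each $y$, the automorphism $\theta_y\theta_{x_0}$ is conjugation by $yx_0^{-1}$, and it preserves $Q$ and $L$. So $yx_0^{-1}\in L$. Since $\nu\in\aaa_L^*$, it follows that $\theta_y\nu=-\nu$. Thus the unramified character of $L$ defined by $\nu$ is trivial on $L_y$. Twisting by it identifies $\cM^{L,y}$ and its periods with the same objects at the base point $0$.

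The positive roots of $L$ that lie in $\Sigma_\sigma$ are the elements of $\Sigma_{\sigma,\nu}^+$. Also, $\{x\in\cX:\theta_x\nu=-\nu\}$ is the disjoint union of the sets $\cX\cap L\cdot y$. The theorem is therefore the direct sum over $y$ of the tempered case for the unimodular pairs $(L,\theta_y)$. \qed

\section{Applications to distinction}\label{s appl}

\subsection{Distinction of standard modules}
We first answer the question raised in \cite{MO} after Corollary 2 of that paper. Only Section \ref{s module} is needed for this.

\begin{corollary}\label{cor dist}
The standard module $I_P^G(\sigma,\nu)$ is $H$-distinguished if and only if the twist of $\sigma$ by $\nu$ is $M_x$-distinguished for some $x\in X[M]$.
\end{corollary}

\begin{proof}
Since $\sigma$ is unitary, its twist by $\nu$ is $M_x$-distinguished exactly when $\theta_x\nu=-\nu$ and $\sigma_{M_x}\ne0$. So the condition says that $\cI\ne\emptyset$. By Proposition \ref{prop filt}, $\cM_P$ is finitely generated, and it is nonzero exactly in this case. Now apply Nakayama's lemma.
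\end{proof}

\begin{remark}
Let $G=G_1\times G_1$, let $H$ be the diagonal and let $\sigma=\sigma_1\otimes\sigma_1^\vee$. The orbits with $\sigma_{M_x}\ne0$ are indexed by the stabilizer $W(\sigma_1)$ of $\sigma_1$ in the Weyl group of its Levi subgroup, and each has multiplicity one. For $\nu=0$, the set $\cR$ consists of the elements that send the positive chamber of $\Sigma_{\sigma_1}$ to its negative. They form a coset of the $R$-group. So Theorem \ref{thm main}(1) recovers the dimension theorem of \cite{Sil2}.
\end{remark}

\subsection{Symplectic Galois pairs}
Let $E/F$ be a quadratic extension. Let $\delta$ be an irreducible, self-dual, square-integrable representation of $\GL_m(E)$, and $\pi_0$ an irreducible square-integrable representation of $\Sp_{2r}(E)$. Put
\[
a=\dim\Hom_{\GL_m(F)}(\delta,\C),\quad b=\sum_y\dim\Hom_{\mathrm U(y)}(\delta,\C),\quad c=\dim\Hom_{\Sp_{2r}(F)}(\pi_0,\C),
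\]
where $y$ runs over the two classes of non-degenerate Hermitian forms of rank $m$.

\begin{corollary}\label{cor sp}
Let $k\ge1$, $n=km+r$ and $\pi=\delta\times\dots\times\delta\rtimes\pi_0$, with $k$ copies of $\delta$. Then
\[
\dim\Hom_{\Sp_{2n}(F)}(\pi,\C)=\begin{cases}b^kc&\text{if }\delta\rtimes\pi_0\text{ is irreducible},\\ b^{k-1}(a+b)\,c&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
Identify $\aaa$ with $\R^k$. In corank one, when the reflection fixes $\sigma$, the function $\mu_\alpha$ vanishes at $\sigma$ if and only if the induced representation is irreducible \cite[\S5.4]{Sil}. As $\delta\simeq\delta^\vee$ and $\delta\times\delta$ is irreducible, $\Sigma_\sigma$ is of type $B_k$ or $C_k$ in the first case, and of type $D_k$ in the second.

The orbits and their stabilizers are listed in \cite[Proposition 6]{MO}. All types are signed permutations, so they preserve $\Sigma_\sigma$. By Remark \ref{rem stable}, only $w=-1$ contributes in the first case. In the second case the types that contribute are $w=-1$ and $w'=\mathrm{diag}(-1,\dots,-1,1)$. The orbits of type $-1$ have stabilizers $\mathrm U(y_1)\times\dots\times\mathrm U(y_k)\times\Sp_{2r}(F)$, one for each $k$-tuple of classes $y_i$. For $w'$ the last unitary group is replaced by $\GL_m(F)$. Hence $\dim\cV_{-1}=b^kc$ and $\dim\cV_{w'}=b^{k-1}ac$.
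\end{proof}

\begin{remark}\label{rem sl2}
Take $k=m=1$, $r=0$ and $\delta$ trivial, so that $(G,H)=(\SL_2(E),\SL_2(F))$. The multiplicity is $2$. Write $E=F+\imath F$ with $\imath^2\in F$, and let $\omega$ be the quadratic character of $E/F$. The group $H$ has three orbits on $\mathbb P^1(E)$: the closed orbit $\mathbb P^1(F)$ and the two open orbits $\{t+\imath t':\omega(t')=\pm1\}$. For a suitable coordinate $s$ on $\aaa_\C$, the open periods are given near the closed orbit by
\[
J_\pm(\varphi;s)=\int_F\int_{\omega(t')=\pm1}\varphi(t+\imath t')\,|t'|^{s-1}\,dt'\,dt.
\]
By Tate's local theory, both have a simple pole at $s=0$. Their residues are equal, and they are a multiple of the closed period. So the leading terms of the periods of individual orbits span only a line. The missing invariant form is the value at $s=0$ of $J_+-J_-$. This shows that the matrix normalization in Theorem \ref{thm main}(2) cannot in general be replaced by a scalar normalization of each orbit separately.
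\end{remark}

\begin{thebibliography}{MOY2}

\bibitem[vdB]{vdB} E.~P. van den Ban, \emph{Eisenstein integrals and induction of relations}, arXiv:math/0304188.

\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for the space of nondegenerate Hermitian matrices}, arXiv:2008.05036.

\bibitem[BD]{BD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier \textbf{58} (2008), 213--261.

\bibitem[CC]{CC} P.-H. Chaudouard and C. Chen, \emph{Generic distinction of induced representations: the case of symmetric spaces}, arXiv:2610.27458.

\bibitem[CM]{CM} F. Chen and N. Matringe, \emph{The algebraic theory of non-archimedean intertwining periods}, arXiv:2610.17783.

\bibitem[Del]{Del} P. Delorme, \emph{Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group}, Trans. Amer. Math. Soc. \textbf{362} (2010), 933--955.

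\bibitem[DHS]{DHS} P. Delorme, P. Harinck and Y. Sakellaridis, \emph{Paley--Wiener theorems for a $p$-adic spherical variety}, arXiv:1410.2279.

\bibitem[FLO]{FLO} B. Feigon, E. Lapid and O. Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES \textbf{115} (2012), 185--323.

\bibitem[Gur]{Gur} M. Gurevich, \emph{On a local conjecture of Jacquet, ladder representations and standard modules}, Math. Z. \textbf{281} (2015), 1111--1127.

\bibitem[HW]{HW} A.~G. Helminck and S.~P. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. \textbf{99} (1993), 26--96.

\bibitem[LR]{LR} E. Lapid and J. Rogawski, \emph{Periods of Eisenstein series: the Galois case}, Duke Math. J. \textbf{120} (2003), 153--226.

\bibitem[LM]{LM} H. Lu and N. Matringe, \emph{On completeness of local intertwining periods}, arXiv:2503.11988.

\bibitem[MO]{MO} N. Matringe and O. Offen, \emph{Intertwining periods and distinction for $p$-adic Galois symmetric pairs}, arXiv:2102.00480.

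\bibitem[MOY]{MOY} N. Matringe, O. Offen and C. Yang, \emph{On local intertwining periods}, arXiv:2303.03663.

\bibitem[MOY2]{MOY2} N. Matringe, O. Offen and C. Yang, \emph{Intertwining periods, $L$-functions and local-global principles for distinction of automorphic representations}, arXiv:2509.00441.

\bibitem[Off]{Off} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory \textbf{170} (2017), 211--227.

\bibitem[Pra]{Pra} D. Prasad, \emph{A `relative' local Langlands correspondence}, arXiv:1512.04347.

\bibitem[Sil1]{Sil} A.~J. Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Mathematical Notes 23, Princeton University Press, 1979.

\bibitem[Sil2]{Sil2} A.~J. Silberger, \emph{The Knapp--Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. \textbf{68} (1978), 243--246.

\bibitem[Spr]{Spr} T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

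\bibitem[Vig]{Vig} M.-F. Vign\'eras, \emph{On formal dimensions for reductive $p$-adic groups}, Festschrift in honor of I.~I. Piatetski-Shapiro, Part I, Israel Math. Conf. Proc. 2, 1990, 225--266.

\bibitem[Wal]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[Zha]{Zha} C. Zhang, \emph{Local periods for discrete series representations}, arXiv:1509.06166.

\end{thebibliography}

\end{document}
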